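# Sobolev versus homogeneous Sobolev extension: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$ and $1\le q\le p\le\infty$. We prove that the bounded $(W^{1,p},W^{1,q})$-extension domains in $\mathbb R^n$ coincide with the bounded $(L^{1,p},L^{1,q})$-extension domains if and only if $1/q-1/p\le1/n$. This settles all cases left open by Koskela, Mishra and Zhu. In each dimension a single domain, a Jordan domain when $n=2$, is a counterexample for all the other exponents at once.

## 1. Introduction

Throughout, $n\ge2$, $1\le q\le p\le\infty$, and $\Omega\subset\mathbb R^n$ is a bounded domain. For $q<n$ put $q^*=nq/(n-q)$. We write $u_A$ for the mean of $u$ over $A$.

The space $W^{1,p}(\Omega)$ has norm $(\|u\|_p^p+\|\nabla u\|_p^p)^{1/p}$, with the usual change for $p=\infty$. The homogeneous space $L^{1,p}(\Omega)$ consists of the $u\in L^1_{\rm loc}(\Omega)$ with $\nabla u\in L^p(\Omega)$, and has seminorm $\|\nabla u\|_p$.

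We call $\Omega$ an $(X,Y)$-*extension domain* if there is a map $E:X(\Omega)\to Y(\mathbb R^n)$, not necessarily linear, with $Eu|_\Omega=u$ and $\|Eu\|_Y\le C\|u\|_X$. Let $\mathcal W(p,q)$ be the class of bounded $(W^{1,p},W^{1,q})$-extension domains in $\mathbb R^n$. Let $\mathcal L(p,q)$ be the class of bounded $(L^{1,p},L^{1,q})$-extension domains.

### Previous results

Herron and Koskela [3] proved that $\mathcal W(p,p)=\mathcal L(p,p)$ for $1<p<\infty$. The best results for general exponents are due to Koskela, Mishra and Zhu:

- $\mathcal L(p,q)\subset\mathcal W(p,q)$ always, with equality if $1/q-1/p<1/n$ [4].
- The inclusion is strict if $q<n/2$ and $q^*<p\le n$ [4].
- The inclusion is strict if $n\ge3$, $p<\infty$ and $1/q-1/p>1/(n-1)$ [5].

These results leave three ranges undecided:

- the critical line $1/q-1/p=1/n$;
- the strip $1/n<1/q-1/p\le1/(n-1)$ with $p>n$;
- the case $p=\infty$, $q<n$.

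In particular they give no counterexample in the plane. The case $n-1\le q<n$ is stated as open in [5], where it is suggested that perhaps no counterexamples exist for $q\ge n-1$.

### New results

**Theorem 1.** *We have $\mathcal W(p,q)=\mathcal L(p,q)$ if and only if*
$$\frac1q-\frac1p\le\frac1n .$$
*The same holds if the extension operators in both definitions are required to be linear.*

Thus counterexamples exist for every $q<n$. In fact one domain serves for all supercritical exponents, and it has no homogeneous extension property at all.

**Theorem 2.** *For each $n\ge2$ there is a bounded domain $\Omega\subset\mathbb R^n$ with the following properties.*

1. *There is a homeomorphism of a closed ball onto $\overline\Omega$ taking the open ball onto $\Omega$. The boundary is locally polyhedral except at one point.*
2. *A linear extension operator, given by one formula independent of $p$ and $q$, is bounded from $W^{1,p}(\Omega)$ to $W^{1,q}(\mathbb R^n)$ whenever $1/q-1/p>1/n$.*
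3. *Some $u\in L^{1,\infty}(\Omega)$ satisfies $\int_\Omega|u|^\gamma=\infty$ for all $\gamma>0$. Hence $\Omega$ is not an $(L^{1,P},L^{1,Q})$-extension domain for any $P,Q\in[1,\infty]$.*

The positive results of [4] go through the Poincaré inequality
$$\|u-u_\Omega\|_{L^p(\Omega)}\le C\|\nabla u\|_{L^p(\Omega)},\qquad u\in W^{1,p}(\Omega).\tag{1.1}$$
We determine exactly when the extension property implies it.

**Theorem 3.** *The following are equivalent.*

- (a) *For every $\Omega\in\mathcal W(p,q)$ the embedding $W^{1,p}(\Omega)\to L^p(\Omega)$ is compact.*
- (b) *Every $\Omega\in\mathcal W(p,q)$ satisfies (1.1).*
- (c) *$1/q-1/p\le1/n$ and $(p,q)\ne(\infty,n)$.*

The endpoint $(\infty,n)$ therefore needs a different argument.

**Theorem 4.** *Every $\Omega\in\mathcal W(\infty,n)$ admits a bounded linear extension operator $L^{1,\infty}(\Omega)\to L^{1,n}(\mathbb R^n)$.*

### Methods and credit

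Our counterexample has hourglass necks, as does the Nikodym-type domain of [4]. The new ingredient is to fold each neck into a very long zigzag and to extend by reflection within horizontal slices.

The case $p=q^*$ uses Maz'ya's truncation method [6], applied to the maximum of many test functions.

Theorem 4 uses a Whitney-type construction with measures carried by curves, in the spirit of Tyulenev and Vodop'yanov [9]. It also uses medians in place of means, as in [2]. We recover an unbounded function $u$ from the bounded functions $e^{\mathrm i\lambda u}$. The mechanism is the small-scale smallness behind the embedding $W^{1,n}\subset\mathrm{VMO}$; compare [1].

## 2. Standard facts

Let $d_\Omega(x,y)$ be the infimum of the lengths of paths joining $x$ to $y$ in $\Omega$. For $x_0\in\Omega$, the function $d_\Omega(x_0,\cdot)$ is locally $1$-Lipschitz, so it belongs to $L^{1,\infty}(\Omega)$. Every $u\in L^{1,\infty}(\Omega)$ has a continuous representative, which we always use, and
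$$|u(x)-u(y)|\le\|\nabla u\|_\infty\, d_\Omega(x,y).\tag{2.1}$$

The next lemma is known; see [4, 5, 7]. We include the short proof.

**Lemma 5.**

- (i) *$\mathcal L(p,q)\subset\mathcal W(p,q)$.*
- (ii) *If $W^{1,p}(\Omega)\to L^p(\Omega)$ is compact, then (1.1) holds.*
- (iii) *If (1.1) holds, then $L^{1,p}(\Omega)=W^{1,p}(\Omega)$ as sets. If also $\Omega\in\mathcal W(p,q)$, then $\Omega\in\mathcal L(p,q)$.*

*The constructions in (i) and (iii) preserve linearity of the extension operator.*

*Proof.* (i) Let $T$ be a homogeneous extension operator. Take a ball $B\supset\overline\Omega$ and $\zeta\in C_c^\infty(B)$ equal to $1$ on $\Omega$. The Poincaré inequality on $B$ gives $\|Tu-u_\Omega\|_{L^q(B)}\le C\|\nabla Tu\|_q$. Hence $u\mapsto\zeta\,Tu$ is bounded from $W^{1,p}(\Omega)$ to $W^{1,q}(\mathbb R^n)$.

(ii) Otherwise there are $u_j$ of mean zero with $\|u_j\|_p=1$ and $\|\nabla u_j\|_p\to0$. A subsequence converges in $L^p$ to a constant of mean zero and norm one, which is impossible.

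(iii) Let $u\in L^{1,p}(\Omega)$, let $u_m=\max\{-m,\min\{u,m\}\}$, and fix a ball $B_0\Subset\Omega$. By (1.1), $\|u_m-(u_m)_{B_0}\|_p\le C\|\nabla u\|_p$. Also $|(u_m)_{B_0}|\le|u|_{B_0}$. Letting $m\to\infty$ gives $u\in L^p(\Omega)$. If $E$ is a $(W^{1,p},W^{1,q})$-extension operator, then $u\mapsto u_\Omega+E(u-u_\Omega)$ is a homogeneous one, by (1.1). ∎

## 3. Zigzag tubes

### 3.1. A general construction

Write points as $(y,t)\in\mathbb R^{n-1}\times\mathbb R$, and let $\Sigma=\mathbb R^{n-1}\times(0,1)$. Let $h,f:(0,1]\to\mathbb R$ be such that $h$ is $1$-Lipschitz, $f$ is locally Lipschitz, and
$$0<h(t)\le t,\qquad |f(t)|\le2h(t).$$
We also regard $h$, $f$ and their derivatives as functions on $\Sigma$. Define
$$\Omega=\{(y,t)\in\Sigma:|y-f(t)e_1|_\infty<h(t)\},\qquad
\Omega'=\{(y,t)\in\Sigma:|y|_\infty<4h(t)\}.$$
On $\Omega$ we have $|y|_\infty<3h(t)$, so $\Omega\subset\Omega'$.

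The map $(y,t)\mapsto(f(t)e_1+h(t)y/t,\,t)$, with $0\mapsto0$, is a homeomorphism of the closed pyramid $\{|y|_\infty\le t\le1\}$ onto $\overline\Omega$. It takes the interior of the pyramid onto $\Omega$. In particular $\Omega$ is a bounded domain.

**Lemma 6.** *There is a linear map $F:W^{1,1}(\Omega)\to W^{1,1}_{\rm loc}(\Sigma)$ with $Fu=u$ on $\Omega$ and the following property. If $q<p$, $1/s=1/q-1/p$ and $u\in W^{1,p}(\Omega)$, then*
$$\|Fu\|_{W^{1,q}(\Omega')}\le C\,\big\|1+|f'|\big\|_{L^s(\Omega)}\|u\|_{W^{1,p}(\Omega)},\tag{3.1}$$
$$\|h^{-1}Fu\|_{L^q(\Omega')}\le C\,\|h^{-1}\|_{L^s(\Omega)}\|u\|_{L^p(\Omega)}.\tag{3.2}$$

*Proof.* Let $\rho:\mathbb R\to[-1,1]$ be the $4$-periodic function with $\rho(a)=a$ on $[-1,1]$ and $\rho(a)=2-a$ on $[1,3]$. Put
$$R(z)=(\rho(z_1),\dots,\rho(z_{n-1})),\qquad\Psi(z,t)=(f(t)e_1+h(t)z,\,t).$$
The map $\Psi$ is a locally bi-Lipschitz homeomorphism of $\Sigma$, and it takes $(-1,1)^{n-1}\times(0,1)$ onto $\Omega$. For $u\in W^{1,1}(\Omega)$, the function $u\circ\Psi$ lies in $W^{1,1}((-1,1)^{n-1}\times(a,1))$ for each $a\in(0,1)$. Its repeated even reflection $(z,t)\mapsto u(\Psi(R(z),t))$ therefore lies in $W^{1,1}_{\rm loc}(\Sigma)$. Composing with $\Psi^{-1}$, we obtain $Fu:=u\circ\Phi\in W^{1,1}_{\rm loc}(\Sigma)$, where
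$$\Phi(y,t)=\big(f(t)e_1+h(t)R(z),\,t\big),\qquad z=\frac{y-f(t)e_1}{h(t)}.$$
The map $\Phi$ is the identity on $\Omega$.

Off the null set where some $z_i$ is an odd integer, $\Phi$ is a locally bi-Lipschitz map into $\Omega$, and $DR(z)$ is diagonal with entries $\pm1$. Almost everywhere, $|\partial_{y_i}\Phi|=1$ and
$$\partial_t\Phi=\big(f'e_1+h'R(z)-DR(z)(f'e_1+h'z),\ 1\big).$$
On $\Omega'$ we have $|z|_\infty<6$. Hence
$$|\nabla Fu|\le C(1+|f'|)\,|\nabla u|\circ\Phi\quad\text{a.e. on }\Omega'.$$

Up to a null set, each horizontal slice of $\Omega'$ splits into at most $7^{n-1}$ pieces, each mapped isometrically by $\Phi$ into the corresponding slice of $\Omega$. Thus
$$\int_{\Omega'}G\circ\Phi\le7^{n-1}\int_\Omega G\qquad\text{for all measurable }G\ge0.$$
Apply this to $|u|^q$, to $(1+|f'|)^q|\nabla u|^q$ and to $|u/h|^q$, noting that $\Phi$ preserves $t$. Hölder's inequality then gives (3.1) and (3.2). ∎

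**Lemma 7.** *Let $\tau_0,\dots,\tau_N$ be a strictly monotone sequence in $(0,1)$ with $f(\tau_i)=(-1)^i2h(\tau_i)$. Every path in $\Omega$ that meets both $\{t=\tau_0\}$ and $\{t=\tau_N\}$ has length at least $\sum_{i=1}^Nh(\tau_i)$.*

*Proof.* Suitably oriented, the path visits the slices $\{t=\tau_i\}$ in order. On the $i$th slice of $\Omega$ we have $(-1)^iy_1>h(\tau_i)$. So between consecutive visits $y_1$ changes by more than $h(\tau_{i-1})+h(\tau_i)$. ∎

### 3.2. Proof of Theorem 2

For $k\ge1$ set
$$t_k=2^{-k},\qquad r_k=2^{-k^3-4},\qquad N_k=2^{k^2}/r_k\in\mathbb N,\qquad J_k=[t_k-2r_k,\,t_k+2r_k].$$
Since $r_k\le t_k/16$, we have $J_k\subset[7t_k/8,9t_k/8]$. The distance from $J_k$ to any other $J_i$ is at least $5t_k/16>r_k$.

**The width.** Define
$$h(t)=\inf_{k\ge1}\big(r_k+\operatorname{dist}(t,J_k)\big).$$
If $J_k$ lies to the left of $t$, the $k$th term equals $t-t_k-r_k$, which increases with $k$. So on each interval $[a,1]$ with $a>0$, the infimum is a minimum of finitely many terms. It follows that $h$ is positive, $1$-Lipschitz and locally piecewise linear, with $h(t)\le t$. Moreover,
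$$h=r_k\ \text{ on }J_k,\qquad h(t)\ge\tfrac12\inf_k|t-t_k|.\tag{3.3}$$

**The zigzag.** Put $\tau_{k,i}=t_k-r_k+2r_ki/N_k$ for $0\le i\le N_k$. Let $f$ vanish outside the interiors of the intervals $J_k$. Set $f(\tau_{k,i})=(-1)^i2r_k$, and interpolate linearly on $J_k$. Then $f$ is locally piecewise linear, $|f|\le2h$, and $|f'|\le2N_k$ on $J_k$.

Let $\Omega$ be the resulting domain. Property 1 follows from §3.1 and the piecewise linearity of $f$ and $h$.

**Property 2.** Suppose that $1/s=1/q-1/p>1/n$, so that $1\le s<n$. Then
$$\int_\Omega|f'|^s\le\sum_k4r_k(2r_k)^{n-1}(2N_k)^s\le C\sum_k2^{sk^2-(n-s)k^3}<\infty.$$
Put $\beta=\max\{0,s-n+1\}<1$. By (3.3),
$$\int_\Omega h^{-s}=2^{n-1}\int_0^1h^{n-1-s}\,dt\le2^{n-1}\int_0^1h^{-\beta}\,dt\le C\sum_k2^{-k(1-\beta)}<\infty.$$

Let $\zeta(y,t)=\min\{1,(4-|y|_\infty/h(t))_+\}$. This function is locally Lipschitz on $\Sigma$, equals $1$ on $\Omega$, and vanishes outside $\Omega'$. It satisfies $|\nabla\zeta|\le C/h$. Lemma 6 and the product rule give
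$$\|\zeta Fu\|_{W^{1,q}(\Sigma)}\le C\|u\|_{W^{1,p}(\Omega)}.$$
Reflect $\zeta Fu$ evenly across $t=0$ and $t=1$. Then multiply by a fixed smooth function of $t$ that equals $1$ on $[0,1]$ and is supported in $(-1,2)$. This defines the required operator.

**Property 3.** Let $x_0=(0,3/4)\in\Omega$ and $u=d_\Omega(x_0,\cdot)\in L^{1,\infty}(\Omega)$. Put
$$D_k=\Omega\cap\{5t_k/8<t<7t_k/8\}.$$
By (3.3), $h\ge t_k/16$ on $D_k$, so $|D_k|\ge c\,2^{-kn}$. A path from $x_0$ to $D_k$ meets both $\{t=\tau_{k,0}\}$ and $\{t=\tau_{k,N_k}\}$. Lemma 7 gives $u\ge N_kr_k=2^{k^2}$ on $D_k$. For each $\gamma>0$, therefore,
$$\int_\Omega u^\gamma\ge c\sup_k2^{\gamma k^2-kn}=\infty.$$
The function $u$ belongs to every $L^{1,P}(\Omega)$, but it has no locally integrable extension to $\mathbb R^n$. ∎

### 3.3. An example at the endpoint

**Proposition 8.** *There is $\Omega\in\mathcal W(\infty,n)$ with $L^{1,\infty}(\Omega)\ne W^{1,\infty}(\Omega)$.*

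*Proof.* The function $\theta(t)=1/(t\log(e/t))$ is a decreasing bijection from $(0,1]$ onto $[1,\infty)$, and $t|\theta'|\le\theta$. In §3.1 take
$$h(t)=t,\qquad f(t)=2t\cos(\pi\theta(t)).$$
Then $|f'|\le2+2\pi\theta$. Since $n\ge2$,
$$\int_\Omega(1+|f'|)^n\le C+C\int_0^1\frac{dt}{t\log^n(e/t)}<\infty.$$
By (3.1), $F$ is bounded from $W^{1,\infty}(\Omega)$ to $W^{1,n}(\Omega')$. Here $\Omega'$ is a pyramid, and bounded Lipschitz domains are $(W^{1,n},W^{1,n})$-extension domains [8]. Hence $\Omega\in\mathcal W(\infty,n)$.

For $i\ge0$ put $\tau_i=\theta^{-1}(i+2)$. Then $f(\tau_i)=(-1)^i2h(\tau_i)$, and
$$2+\sum_{i\ge0}h(\tau_i)=\sum_{j\ge0}|\{\theta>j\}|\ge\int_0^1\theta\,dt=\infty.$$
By Lemma 7, $d_\Omega(x_0,\cdot)$ is unbounded for $x_0\in\Omega\cap\{t=\tau_0\}$. ∎

## 4. The critical line: proof of Theorem 3

The implication (a)⇒(b) is Lemma 5(ii).

If (c) fails, Theorem 2 or Proposition 8 gives $\Omega\in\mathcal W(p,q)$ with $L^{1,p}(\Omega)\neq W^{1,p}(\Omega)$. By Lemma 5(iii), (b) then fails. So (b)⇒(c).

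Assume (c), and let $\Omega\in\mathcal W(p,q)$ have extension operator $E$. If $1/q-1/p<1/n$, then (a) follows from the Rellich–Kondrachov theorem on a ball containing $\Omega$, as in [4]. It remains to treat $q<n$ and $p=q^*<\infty$.

For $a\ge0$ set
$$\kappa(a)=\sup\big\{\|(|u|-a)_+\|_{L^p(\Omega)}:\ \|u\|_{W^{1,p}(\Omega)}\le1\big\}.$$

**Claim.** $\kappa(a)\to0$ as $a\to\infty$.

Suppose not. Since $\kappa$ is nonincreasing, there is $\varepsilon>0$ with $\kappa(a)>\varepsilon$ for all $a$. Put $a_0=0$. Given $a_{k-1}$, choose $u_k\ge0$ in the unit ball of $W^{1,p}(\Omega)$ with $\|(u_k-a_{k-1})_+\|_p>\varepsilon$. By monotone convergence there is $a_k>a_{k-1}$ such that
$$\|b_k(u_k)\|_{L^p(\Omega)}>\varepsilon,\qquad\text{where }\ b_k(t)=\min\{(t-a_{k-1})_+,\ a_k-a_{k-1}\}.$$

Fix $N$, and let $U=\max\{u_1,\dots,u_N\}$ and $V=EU$. We have $U^p\le\sum_{k\le N} u_k^p$ and $|\nabla U|^p\le\sum_{k\le N}|\nabla u_k|^p$ almost everywhere. Hence $\|U\|_{W^{1,p}}\le N^{1/p}$.

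The function $b_k(V)$ lies in $W^{1,q}(\mathbb R^n)$ and has gradient $\mathbf 1_{\{a_{k-1}<V<a_k\}}\nabla V$. For $k\le N$ it dominates $b_k(u_k)$ on $\Omega$. Since $p=q^*$, the Sobolev inequality gives
$$N\varepsilon^q\le\sum_{k=1}^N\|b_k(V)\|_{L^{q^*}(\mathbb R^n)}^q
\le C\sum_{k=1}^N\int_{\{a_{k-1}<V<a_k\}}|\nabla V|^q
\le C\|\nabla V\|_q^q\le CN^{q/p}.$$
The constants do not depend on $N$, and $q<p$. For large $N$ this is a contradiction, which proves the claim.

Now let $\|w_j\|_{W^{1,p}(\Omega)}\le1/2$. By extension and Rellich's theorem, a subsequence is Cauchy in $L^1(\Omega)$. Using $|w|=(|w|-a)_++\min\{|w|,a\}$ with $w=w_i-w_j$, we get
$$\|w_i-w_j\|_p\le\kappa(a)+a^{1-1/p}\|w_i-w_j\|_1^{1/p}.$$
Let $i,j\to\infty$ along the subsequence, and then let $a\to\infty$. The subsequence is Cauchy in $L^p(\Omega)$, so (a) holds. ∎

## 5. The endpoint: proof of Theorem 4

After a dilation we may assume that $\operatorname{diam}\Omega=4$. Put
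$$\delta(x)=\operatorname{dist}(x,\Omega),\qquad\ell_k=2^{-k},\qquad\sigma=n-\tfrac12,\qquad\Lambda=12\sqrt n.$$
Let $M$ be the uncentred Hardy–Littlewood maximal operator, and write $M_\sigma G=(M|G|^\sigma)^{1/\sigma}$. Since $\sigma<n$, the operator $M_\sigma$ is bounded on $L^n(\mathbb R^n)$.

### 5.1. Measures on curves

**Lemma 9.** *For $\xi\in\Omega$ and $0<r\le1$ there is a probability measure $\mu^{\xi,r}$, with compact support in $\Omega\cap\overline B(\xi,r)$, that has the following property. Suppose that $w\in C(\Omega)$ agrees a.e. on $\Omega$ with some $v\in L^{1,n}(\mathbb R^n)$. Then, for every ball $B\supset B(\xi,r)$ of radius at most $\Lambda r$,*
$$\int|w-v_B|\,d\mu^{\xi,r}\le C(n)\,r\Big(\frac1{|B|}\int_B|\nabla v|^\sigma\Big)^{1/\sigma}.$$

*Proof.* Take a path in $\Omega$ from $\xi$ to a point at distance greater than $1$ from $\xi$. For $t\in[r/2,r]$ let $P(t)$ be its first point on the sphere $\partial B(\xi,t)$. The first hitting time increases with $t$, so $P$ is a Borel map. Let $\mu^{\xi,r}$ be the image under $P$ of normalized Lebesgue measure on $[r/2,r]$.

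Since $\sigma>n-1$, the Sobolev embedding on spheres gives, for smooth $v$ and any constant $c$,
$$|v(P(t))-c|^\sigma\le Ct^{1-n}\int_{\partial B(\xi,t)}\big(|v-c|^\sigma+t^\sigma|\nabla v|^\sigma\big)\,d\mathcal H^{n-1}.$$
Averaging over $t$ yields, for smooth $v$,
$$\int|w-c|^\sigma\,d\mu^{\xi,r}\le Cr^{-n}\int_{B(\xi,r)}\big(|v-c|^\sigma+r^\sigma|\nabla v|^\sigma\big).$$
This inequality passes to general $v$. Indeed, the mollifications of $v$ converge in $W^{1,\sigma}(B(\xi,r))$, and they converge to $w$ uniformly on the support of $\mu^{\xi,r}$. Finally take $c=v_B$, and use Hölder's inequality and the Poincaré inequality on $B$. ∎

For $k\ge1$ and $z\in\ell_k\mathbb Z^n$, choose $\xi\in\Omega$ with $|\xi-z|\le\delta(z)+\ell_k$, and set $\mu_{k,z}=\mu^{\xi,\ell_k}$. For $k=0$, fix $\xi_0\in\Omega$ and set $\mu_{0,z}=\mu_0:=\mu^{\xi_0,1}$ for all $z\in\mathbb Z^n$.

Call $(k,x)$ *admissible* if $k\ge1$ and $\delta(x)\le2\ell_k$. For such a pair put $B_{k,x}=B(x,\Lambda\ell_k)$ and
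$$\mathcal M(k,x)=\{\mu_{i,z}:\ i\in\{k-1,k\},\ z\in\ell_i\mathbb Z^n,\ |z-x|_\infty\le\ell_i\}.$$
For each fixed $k$, only finitely many measures occur in these sets, because $\Omega$ is bounded.

The ball $B(\xi,\ell_i)$ defining any member of $\mathcal M(k,x)$ lies in $B_{k,x}$. Indeed, $|\xi-x|+\ell_i$ is at most $(6+4\sqrt n)\ell_k$ if $i\ge1$, and at most $6=12\ell_1$ if $i=0$. So, for $w$ and $v$ as in Lemma 9,
$$\int|w-v_{B_{k,x}}|\,d\mu\le C\ell_k\,M_\sigma(\nabla v)(y)\qquad\text{for }\mu\in\mathcal M(k,x),\ y\in B(x,\ell_k).\tag{5.1}$$

For any continuous $w:\Omega\to\mathbb C$ define
$$w^\#(y)=\sup\ \frac1{\ell_k}\iint|w(\xi)-w(\eta)|\,d\mu(\xi)\,d\nu(\eta).$$
The supremum is over all admissible $(k,x)$ with $|x-y|<\ell_k$ and all $\mu,\nu\in\mathcal M(k,x)$, with $\sup\emptyset=0$. By (5.1), applied to real and imaginary parts,
$$\|w^\#\|_{L^n(\mathbb R^n)}\le C\|\nabla v\|_{L^n(\mathbb R^n)}\quad\text{whenever }v\in L^{1,n}(\mathbb R^n)\text{ extends }w.\tag{5.2}$$

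### 5.2. Whitney-type sums

The functions $\varphi_{k,z}(x)=\prod_{l=1}^n(1-|x_l-z_l|/\ell_k)_+$, for $z\in\ell_k\mathbb Z^n$, form a partition of unity. Let $\chi_k=\min\{1,(2-\delta/\ell_k)_+\}$.

Suppose that a real number $a(\mu)$ is assigned to each of our measures. For $j\geq1$ define
$$A_k=\sum_za(\mu_{k,z})\varphi_{k,z},\qquad S_j[a]=A_0+\sum_{k=1}^j\chi_k(A_k-A_{k-1}).$$
Note that $A_0\equiv a(\mu_0)$. These sums have three properties.

**(S1)** $S_j[a]-a(\mu_0)$ is Lipschitz and vanishes on $\{\delta\ge1\}$.

**(S2)** On $\overline\Omega$ we have $S_j[a]=A_j$. So at $x\in\overline\Omega$ its value is a convex combination of the $a(\mu)$ with $\mu\in\mathcal M(j,x)$. At $x\notin\overline\Omega$, the sequence $S_j[a](x)$ is eventually constant.

**(S3)** For a.e. $x$ with $\delta(x)<1$ there is $k\le j$ such that $(k,x)$ is admissible and
$$|\nabla S_j[a](x)|\le\frac{C(n)}{\ell_k}\max_{\mu,\nu\in\mathcal M(k,x)}|a(\mu)-a(\nu)|.$$

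The first two are immediate. For (S3), observe that
$$S_j[a]=(1-\chi_k)A_{k-1}+\chi_kA_k$$
on $\{\ell_k\le\delta\le2\ell_k\}$ if $1\le k<j$, and on $\{\delta\le2\ell_j\}$ if $k=j$. These sets cover $\{\delta<1\}$. Almost everywhere on each of them,
$$|\nabla S_j[a]|\le|\nabla A_{k-1}|+|\nabla A_k|+\ell_k^{-1}|A_k-A_{k-1}|.$$
Each term obeys the bound in (S3). This is because $\sum_z\varphi_{i,z}=1$ and $|\nabla\varphi_{i,z}|\le C/\ell_i$, and near $x$ only the at most $3^n$ points $z$ with $|z-x|_\infty\le\ell_i$ contribute to $A_i$.

### 5.3. Every function has an extension

Let $\Omega\in\mathcal W(\infty,n)$, and fix $u\in L^{1,\infty}(\Omega)$.

For $0\le\lambda\le1$ put $w_\lambda=e^{\mathrm i\lambda u}$. Its real and imaginary parts have $W^{1,\infty}(\Omega)$-norm at most $1+\|\nabla u\|_\infty$. By the extension property and (5.2),
$$\|w_\lambda^\#\|_n\le C(1+\|\nabla u\|_\infty).$$
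The function $(\lambda,y)\mapsto w_\lambda^\#(y)$ is a supremum of lower semicontinuous functions, so it is measurable. Minkowski's integral inequality gives
$$g:=\int_0^1w_\lambda^\#\,d\lambda\in L^n(\mathbb R^n).$$

We use the elementary bound
$$\int_0^1|e^{\mathrm i\lambda t}-1|\,d\lambda\ge c\min\{1,|t|\},\qquad t\in\mathbb R.\tag{5.3}$$
It holds because the left side is continuous, is positive for $t\ne0$, is asymptotic to $|t|/2$ at $0$, and tends to $4/\pi$ at infinity.

For each of our measures $\mu$, choose a median $m(\mu)$ of $u$, so that
$$\mu\{u\ge m(\mu)\}\ge\tfrac12,\qquad\mu\{u\le m(\mu)\}\ge\tfrac12.$$
For any two measures, $|u(\xi)-u(\eta)|\ge|m(\mu)-m(\nu)|$ on a set of $\mu\times\nu$-measure at least $1/4$.

Let $(k,x)$ be admissible and $\mu,\nu\in\mathcal M(k,x)$. By (5.3) and Fubini's theorem, for every $y\in B(x,\ell_k)$,
$$\min\{1,|m(\mu)-m(\nu)|\}\le4\iint\min\{1,|u(\xi)-u(\eta)|\}\,d\mu\,d\nu\le C\ell_k\,g(y).\tag{5.4}$$
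Taking the $L^n$-mean over $y$ cancels the factor $\ell_k$:
$$\min\{1,|m(\mu)-m(\nu)|\}\le C\|g\|_{L^n(B(x,\ell_k))}.$$

By absolute continuity of the integral, there is $k_0=k_0(u)$ such that the right side is less than $1$ for all $k\ge k_0$ and all $x$. For such $k$ the left side of (5.4) therefore equals $|m(\mu)-m(\nu)|$. For $k<k_0$ only finitely many measures occur. Hence there is $K=K(u)<\infty$ such that
$$|m(\mu)-m(\nu)|\le\ell_k\,(Cg(x)+K)$$
for all admissible $(k,x)$ and all $\mu,\nu\in\mathcal M(k,x)$.

By (S1) and (S3), the functions $S_j[m]-m(\mu_0)$ are supported in a fixed compact set and have gradients bounded in $L^n$. So they are bounded in $W^{1,n}(\mathbb R^n)$.

Each median $m(\mu)$ lies between the minimum and the maximum of $u$ on $\operatorname{supp}\mu$. For $\mu\in\mathcal M(j,x)$ this support lies in $\overline B(x,\Lambda\ell_j)$. By (S2) and the continuity of $u$, we have $S_j[m]\to u$ locally uniformly in $\Omega$.

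Taking a weak subsequential limit of $S_j[m]-m(\mu_0)$ and adding back $m(\mu_0)$, we obtain
$$v\in L^{1,n}(\mathbb R^n)\quad\text{with }v=u\text{ a.e. on }\Omega.\tag{5.5}$$

### 5.4. A bounded linear operator

For $u\in L^{1,\infty}(\Omega)$ let $T_ju=S_j[a]$, where now $a(\mu)=\int u\,d\mu$. Each $T_j$ is linear and preserves constants.

For fixed $j$, the finitely many measures appearing in (S3) are supported in a compact subset of $\Omega$, on which $d_\Omega$ is bounded. By (2.1), (S1) and (S3), the map $u\mapsto\nabla T_ju$ is bounded from the Banach space $L^{1,\infty}(\Omega)/\mathbb R$ to $L^n(\mathbb R^n;\mathbb R^n)$.

Properties (S1) and (S3) also give $|\nabla T_ju|\le Cu^\#$ a.e., with $C$ independent of $j$. By (5.5) and (5.2), $u^\#\in L^n$ for each $u$. The uniform boundedness principle now yields
$$\|\nabla T_ju\|_{L^n(\mathbb R^n)}\le C_\Omega\|\nabla u\|_{L^\infty(\Omega)}\qquad\text{for all }j\text{ and }u.\tag{5.6}$$

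The sequence $T_ju$ converges almost everywhere. Off $\overline\Omega$ this follows from (S2). For $x\in\overline\Omega$ and $v$ as in (5.5), properties (S2) and (5.1) give
$$|T_ju(x)-v_{B_{j,x}}|\le C\ell_j\,M_\sigma(\nabla v)(x).$$
So $T_ju\to v$ a.e. on $\overline\Omega$, by Lebesgue's differentiation theorem.

Define $Tu=\lim_jT_ju$. Then $T$ is linear and $Tu=u$ a.e. on $\Omega$. By (S1) and (5.6), the functions $T_ju-\int u\,d\mu_0$ are bounded in $W^{1,n}(\mathbb R^n)$, so they converge weakly to their a.e. limit. Therefore $Tu\in L^{1,n}(\mathbb R^n)$ and $\|\nabla Tu\|_n\le C_\Omega\|\nabla u\|_\infty$. ∎

## 6. Proof of Theorem 1

By Lemma 5(i), $\mathcal L(p,q)\subset\mathcal W(p,q)$ for all exponents.

Suppose that $1/q-1/p\le1/n$. If $(p,q)\ne(\infty,n)$, the reverse inclusion follows from Theorem 3 and Lemma 5(iii). If $(p,q)=(\infty,n)$, it follows from Theorem 4.

If $1/q-1/p>1/n$, the domain of Theorem 2 belongs to $\mathcal W(p,q)\setminus\mathcal L(p,q)$.

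The constructions of Lemma 5 preserve linearity, and the operators of Theorems 2 and 4 are linear. So the same proof gives the statement for linear extension operators. ∎
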